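\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{exa}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Distinct Partial Sums in Cyclic Groups:\\ Short Polynomial and Constructive Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em partial sums} of a sequence $(a_1,\ldots,a_k)$ in an abelian group are $s_0=0$ and $s_j=a_1+\cdots+a_j$. Alspach conjectured that every subset of $\Z_n\setminus\{0\}$ with nonzero sum has an ordering for which $s_0,\ldots,s_k$ are distinct. For a prime~$p$, Hicks, Ollis and Schmitt proved the conjecture for subsets of~$\Z_p$ of size $k\geq p-3$. They also proved that, for fixed~$d$ and all but boundedly many~$k$, any $2k-d$ nonzero elements of~$\Z_p$ include a sequence of length~$k$ with distinct partial sums. We give short, self-contained proofs of both theorems. The first needs only one zigzag sequence and its multiples. The second follows from a change of variables and the binomial theorem. Their computer verification of the cases $k\leq 10$ is not reproved here.
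\end{abstract}

\section{Introduction}\label{sec:intro}

Several constructions in design theory require a given set of group elements to be arranged as the steps of a walk that never revisits a point. Such arrangements appear to exist in great generality, but the known existence proofs tend to be long. This paper shortens two of them.

Given a sequence $(a_1,\ldots,a_k)$ in an abelian group, write $s_0=0$ and $s_j=a_1+\cdots+a_j$ for its {\em partial sums}. Throughout, $p$ denotes a prime.

\begin{conj}\label{conj:alspach}{\rm (Alspach, see \cite{BH05})}
If $A\subseteq\Z_n\setminus\{0\}$ has $k$ elements and nonzero sum, then $A$ has an ordering for which $s_0,s_1,\ldots,s_k$ are distinct.
\end{conj}

Bode and Harborth~\cite{BH05} settled the cases $k=n-1$ and $k=n-2$. Archdeacon, Dinitz, Mattern and Stinson~\cite{ADMS16} studied the variant in which the sum of~$A$ is unrestricted and only $s_1,\ldots,s_k$ must be distinct; for prime~$n$ this variant goes back to Graham. They also asked what can be achieved when some elements may be left unused.

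\begin{prob}\label{prob:sub}{\rm (see \cite{ADMS16})}
How large must $A\subseteq\Z_n\setminus\{0\}$ be to guarantee distinct $a_1,\ldots,a_k\in A$ for which $s_1,\ldots,s_k$ are distinct?
\end{prob}

When discussing Problem~\ref{prob:sub} we call such an $(a_1,\ldots,a_k)$ a {\em sequence of length~$k$ with distinct partial sums}.

Hicks, Ollis and Schmitt~\cite{HOS19} obtained two main theorems in which $k$ is unbounded. One of them \cite[Theorem~4.6]{HOS19} establishes Conjecture~\ref{conj:alspach} for $n=p$ and $k=p-3$. Its proof needs graceful permutations with a prescribed first difference, and these come from several families of constructions, existence theorems in the literature and a table of sporadic cases. The other \cite[Theorem~3.2]{HOS19} shows that, for fixed $d>3$ and almost all~$p$, a subset of~$\Z_p$ of size $2k-d$ suffices in Problem~\ref{prob:sub} for all but at most $(d-1)(d-2)(d-3)/6$ values of~$k$. Its proof follows one coefficient through a long product, a factor at a time. We reprove both theorems in full. The same paper verifies Conjecture~\ref{conj:alspach} for $n=p$ and $k\leq10$ by a machine calculation, and we do not give a new proof of that result.

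Later work has gone in two directions. Computer calculations have treated further small values of~$k$; see \cite{CP20,CDFV26}. For large sets, Buci\'c, Frederickson, M\"uyesser, Pokrovskiy and Yepremyan~\cite{BFMPY25} and Wilson~\cite{W26} studied Problem~\ref{prob:sub} through rainbow paths, the latter showing that $k+o(k)$ elements suffice. Pham and Sauermann~\cite{PS26} completed the proof of Graham's conjecture for large primes. Kuang and Wang~\cite{KW26} and Nguyen, Tran and Vu~\cite{NTV26} treated all sufficiently large subsets of finite abelian groups. These asymptotic results lie much deeper than anything here, and we use none of them.

Following~\cite{HOS19}, we encode Problem~\ref{prob:sub} by the polynomial
$$f_k=\prod_{1\leq i<j\leq k}(x_j-x_i)\prod_{2\leq i<j\leq k}(x_i+\cdots+x_j),$$
which is homogeneous of degree $(k-1)^2$. If $a_1,\ldots,a_k$ are nonzero elements of~$\Z_p$ and $f_k(a_1,\ldots,a_k)\neq0$, then they form a sequence of length~$k$ with distinct partial sums.

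In Section~\ref{sec:CN} we record the two algebraic tools that we need. In Section~\ref{sec:seqs} we prove the theorem on sets of size $2k-d$, now for every prime, and add an independent elementary argument showing that $5k/3$ elements always suffice. In Section~\ref{sec:constr}, which can be read on its own, we prove Conjecture~\ref{conj:alspach} for $n=p$ and $k\geq p-3$. Section~\ref{sec:conclude} comments on composite~$n$.

\section{The polynomial method}\label{sec:CN}

The only result that we quote without proof is the following form of the Combinatorial Nullstellensatz.

\begin{thm}\label{th:alon}{\rm (Alon \cite[Theorem~1.2]{A99})}
Let $\F$ be a field, and suppose that $f\in\F[x_1,\ldots,x_k]$ has a nonzero coefficient on a monomial $x_1^{e_1}\cdots x_k^{e_k}$ of degree $\deg f$. If $A\subseteq\F$ has more than $\max_i e_i$ elements, then $f$ is nonzero at some point of~$A^k$.
\end{thm}

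To see that a coefficient is rarely zero we use the binomial theorem.

\begin{lem}\label{lem:binom}
Let $P,R\in\Z[w_1,\ldots,w_\ell]$, where $P$ has constant term~$1$ and
$$R=1+w_1+\cdots+w_\ell+(\text{terms of degree at least }2).$$
Fix nonnegative integers $c_1,\ldots,c_\ell$ with sum~$N$. For integers $m\geq0$, the coefficient of $w_1^{c_1}\cdots w_\ell^{c_\ell}$ in $PR^m$ is a polynomial in~$m$ of degree~$N$. For each prime $p>N$ this polynomial reduces to one of degree~$N$ over~$\Z_p$.
\end{lem}

\begin{proof}
We have $PR^m=\sum_{i\geq0}\binom{m}{i}P(R-1)^i$, and the terms of least degree in $P(R-1)^i$ are those of $(w_1+\cdots+w_\ell)^i$. The coefficient in question is therefore $\sum_{i=0}^N b_i\binom{m}{i}$, where the $b_i$ are integers independent of~$m$ and $b_N=N!/(c_1!\cdots c_\ell!)$. No prime $p>N$ divides $b_N$ or the denominator $i!$ of any of these binomial coefficients.
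\end{proof}

\section{Sequences chosen from larger subsets}\label{sec:seqs}

As in~\cite{HOS19}, put
$$g_k=\prod_{1\leq i<j\leq k}(x_j-x_i)(x_i+\cdots+x_j),$$
so that
\begin{equation}\label{eq:fg}
f_k=g_{k-1}(x_2,\ldots,x_k)\prod_{j=2}^k(x_j-x_1).
\end{equation}
The monomial in the next lemma is the one chosen in~\cite{HOS19}, where the degree of its coefficient is also found. Our simplification is to work with the ratios of consecutive variables, after which the whole dependence on the number of variables lies in a single exponent.

\begin{lem}\label{lem:coeff}
Fix $t\geq2$ and let $N=(t^3-t)/6$. For $m\geq0$, let $\alpha(m)$ be the coefficient in $g_{m+t}$ of
\begin{equation}\label{eq:mono}
x_1^0x_2^2\cdots x_m^{2m-2}\,(x_{m+1}\cdots x_{m+t})^{2m+t-1}.
\end{equation}
Then $\alpha$ is a polynomial in~$m$ of degree~$N$, both over~$\Q$ and modulo each prime $p>N$, and $\alpha(0)=0$.
\end{lem}

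\begin{proof}
Dividing the two factors indexed by $(i,j)$ by $x_j$ gives
$$\frac{g_{m+t}}{\prod_{j}x_j^{2j-2}}=\prod_{1\leq i<j\leq m+t}\Big(1-\frac{x_i}{x_j}\Big)\Big(\frac{x_i}{x_j}+\cdots+\frac{x_{j-1}}{x_j}+1\Big).$$
Let $z_i=x_i/x_{i+1}$. Since $x_i/x_j=z_i\cdots z_{j-1}$, the right side is a polynomial in the~$z_i$, and distinct monomials in the~$z_i$ correspond to distinct monomials in the~$x_i$.

Write $y_h=x_{m+h}$ and $w_h=z_{m+h}=y_h/y_{h+1}$. To extract the terms involving only $w_1,\ldots,w_{t-1}$, set $z_1=\cdots=z_m=0$. This kills exactly the ratios $x_i/x_j$ with $i\leq m$. A pair $(i,j)$ with $j\leq m$ now contributes~$1$. Each of the $m$ pairs with $i\leq m$ and $j=m+h$ contributes $(y_1+\cdots+y_h)/y_h$. The pairs with $i>m$ together contribute a polynomial $P(w_1,\ldots,w_{t-1})$ that has constant term~$1$ and does not depend on~$m$. So we are left with $PR^m$, where
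$$R=\prod_{h=1}^t\frac{y_1+\cdots+y_h}{y_h}=1+w_1+\cdots+w_{t-1}+(\text{terms of degree at least }2).$$

Take $c_h=h(t-h)$ for $0\leq h\leq t$. These numbers sum to~$N$, and $c_0=c_t=0$. The monomial $w_1^{c_1}\cdots w_{t-1}^{c_{t-1}}$ corresponds to~\eqref{eq:mono}, because it gives $y_h$ the exponent
$$2(m+h)-2+c_h-c_{h-1}=2m+t-1.$$
Lemma~\ref{lem:binom} now gives the assertions about degree.

Finally, $\alpha(0)$ is the coefficient of $(x_1\cdots x_t)^{t-1}$ in~$g_t$. If $A$ is a set of $t$ rational numbers with sum zero, then $g_t$ vanishes on~$A^t$, so $\alpha(0)=0$ by Theorem~\ref{th:alon}.
\end{proof}

The first of the two main theorems follows quickly.

\begin{thm}\label{th:2k-d}
Fix an integer $d>3$ and let $N=(d-1)(d-2)(d-3)/6$.
\begin{enumerate}
\item[{\rm (a)}] For all but at most $N$ integers $k\geq d-1$, the polynomial $f_k$ has a nonzero coefficient on a monomial whose largest exponent is $2k-d-1$.
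\item[{\rm (b)}] Let $p$ be any prime. For all but at most $N$ integers $k\geq d-1$, every set of $2k-d$ nonzero elements of~$\Z_p$ contains a sequence of length~$k$ with distinct partial sums.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:coeff} with $t=d-2$ and $m=k-d+1$, so that $m+t=k-1$ and $(t^3-t)/6=N$. By~\eqref{eq:fg}, the coefficient in~$f_k$ of
$$x_1^{k-1}x_2^0x_3^2\cdots x_{m+1}^{2m-2}\,(x_{m+2}\cdots x_k)^{2k-d-1}$$
is $(-1)^{k-1}\alpha(m)$. If $\alpha(m)\neq0$, then $m\geq1$, so $k\geq d$ and the largest exponent here is $2k-d-1$. As $\alpha$ has at most $N$ roots, this proves~(a).

By Theorem~\ref{th:alon}, the conclusion of~(b) holds whenever $p\nmid\alpha(m)$. It is vacuous unless $2k-d<p$, and then $0\leq m<p$. If $p\leq N$ there are at most $N$ such values of~$m$. If $p>N$, at most $N$ of them are roots of $\alpha$ modulo~$p$.
\end{proof}

This contains \cite[Theorem~3.2]{HOS19}, whose range $k>\min(d-1,d^2/8)$ lies within ours. (The statement there names $g_k$ in part~(a), but the monomial with largest exponent $2k-d-1$ that is constructed and used there belongs to~$f_k$.)

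In~\cite{HOS19} the theorem is summarized by saying that $2k-\sqrt{8k}$ elements almost always suffice. Although it is not needed above, we add a direct argument showing that this summary has no exceptions at all for $k\geq72$, where $5k/3\leq 2k-\sqrt{8k}$. Rerouting a longest path is a standard device, familiar from P\'osa~\cite{P76}; see~\cite{JPS17} for a rainbow version in undirected graphs.

\begin{thm}\label{th:53}
Let $A$ be a finite set of at least $5k/3$ nonzero elements of an abelian group. Then there are distinct $a_1,\ldots,a_k\in A$ for which $s_0,\ldots,s_k$ are distinct.
\end{thm}

\begin{proof}
Call a list $v_0,\ldots,v_\ell$ of distinct group elements a {\em path} if its steps $a_i=v_i-v_{i-1}$ are distinct elements of~$A$. Take a longest path and suppose that $\ell<k$. The set $U$ of unused elements of~$A$ then has size $q\geq(2\ell+5)/3$. By maximality, $v_0-u$ and $v_\ell+u$ lie on the path for every $u\in U$.

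At least $q-1$ of the points $v_0-u$ are among $v_1,\ldots,v_{\ell-1}$, so we may fix $w\in U$ with $v_0-w=v_j$ and $q-1\leq j<\ell$. Let $I$ be the set of $i\in\{1,\ldots,j\}$ for which $v_i-v_\ell\in U\setminus\{w\}$. Only $\ell-j$ of the indices $0,\ldots,\ell-1$ lie outside $\{1,\ldots,j\}$, so
$$|I|\geq(q-1)-(\ell-j)\geq2q-\ell-2>1.$$
For each $i\in I$, the list
$$v_{j+1},\ldots,v_\ell,\ v_i,\ldots,v_j,\ v_0,\ldots,v_{i-1}$$
is a longest path on the same points. It uses the steps $v_i-v_\ell$ and $w$ in place of $a_i$ and~$a_{j+1}$.

Let $C=(U\setminus\{w\})\cup\{a_i:i\in I\}$. Since $|I|\geq2$, each $c\in C$ is unused by one of these paths. They all start at $v_{j+1}$, so $v_{j+1}-c$ must be one of the other $\ell$ points. But $|C|=q-1+|I|\geq3q-\ell-3>\ell$, a contradiction.
\end{proof}

\section{A constructive approach}\label{sec:constr}

Let $n=2r+1$ be odd. A {\em rotational sequencing} of~$\Z_n$ is an ordering $(b_1,\ldots,b_{n-1})$ of the nonzero elements for which $s_1,\ldots,s_{n-1}$ are distinct and $s_{n-1}=0$. Multiplying a rotational sequencing by a unit gives another one.

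The plan, as in~\cite{HOS19}, is to find a rotational sequencing in which the two omitted elements $x$ and~$y$ are adjacent, and then to delete them. In~\cite{HOS19} the group is rescaled to fix the value of~$x$, and a different sequencing is built for each~$y$. We rescale to make $x+y=1$ instead. A single classical sequencing then serves for every pair. Up to sign and starting point, it is the one that the construction of Friedlander, Gordon and Miller~\cite{FGM78} produces from Walecki's zigzag (see \cite[Example~4.2]{HOS19}).

\begin{lem}\label{lem:zigzag}
For odd $n\geq3$, the group $\Z_n$ has a rotational sequencing in which any two distinct nonzero elements with sum~$1$ are adjacent.
\end{lem}

\begin{proof}
Let $W_m=(m,-(m-1),m-2,\ldots,\pm1)$, with alternating signs, and let $W_0$ be empty. The partial sums of~$W_m$ are $0,m,1,m-1,\ldots$, which take each value from $0$ to~$m$ once. Define
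$${\bf b}=\big(W_r,\ -r,\ \text{the reverse of }W_{r-1}\big).$$
The terms of $W_{r-1}$ are the negatives of the terms of~$W_r$ after the first. Hence ${\bf b}$ contains each of $\pm1,\ldots,\pm r$ once, and $s_{2r}=0$. Reading from the left, $s_1,\ldots,s_r$ are $1,\ldots,r$ in some order. Reading from the right, $s_{2r},s_{2r-1},\ldots,s_{r+1}$ are the negatives of the partial sums of $W_{r-1}$, so they are $0,-1,\ldots,-(r-1)$ in some order. These $2r$ values are distinct modulo~$n$, and so ${\bf b}$ is a rotational sequencing.

The pairs of distinct nonzero elements with sum~$1$ are $\{j+1,-j\}$ for $1\leq j\leq r-1$. Such a pair is adjacent in~$W_r$ if $r-j$ is odd, and in $W_{r-1}$ if $r-j$ is even.
\end{proof}

This gives the second main theorem.

\begin{thm}\label{th:p-3}
Conjecture~\ref{conj:alspach} holds when $n=p$ is prime and $k\geq p-3$.
\end{thm}

\begin{proof}
The case $p=2$ is trivial, so let $p$ be odd. The nonzero elements of~$\Z_p$ sum to zero, so $k\neq p-1$. Let ${\bf b}$ be the sequencing of Lemma~\ref{lem:zigzag}.

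If $A=\Z_p\setminus\{0,x,y\}$ has size $p-3$, then its sum is $-(x+y)$, so $u=x+y$ is nonzero. The elements $x/u$ and $y/u$ have sum~$1$ and are therefore adjacent in~${\bf b}$. Thus $x$ and~$y$ are adjacent in the rotational sequencing $u{\bf b}$. If $A$ has size $p-2$, take $u=1$.

In both cases the elements of~$A$ occupy cyclically consecutive positions $i+1,\ldots,i+k$ of $u{\bf b}$. List them in that order. If $s_j$ denotes the $j$th partial sum of $u{\bf b}$, with indices modulo $p-1$, then this ordering of~$A$ has partial sums $s_{i+h}-s_i$ for $0\leq h\leq k$. They are distinct because $k<p-1$.
\end{proof}

\begin{exa}
For $p=11$ we have ${\bf b}=(5,-4,3,-2,1,-5,-1,2,-3,4)$. To order $\Z_{11}\setminus\{0,2,5\}$, multiply by $2+5=7$ to get $(2,5,10,8,7,9,4,3,1,6)$ and delete the first two terms. The remaining terms have partial sums $0,10,7,3,1,5,8,9,4$.
\end{exa}

\section{Concluding remarks}\label{sec:conclude}

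In the proof of Theorem~\ref{th:p-3}, the primality of an odd modulus was used only to invert $x+y$. So for every odd~$n$ and distinct nonzero $x,y$ with $x+y$ a unit, the set $\Z_n\setminus\{0,x,y\}$ has an ordering with $s_0,\ldots,s_k$ distinct.

The same holds for even~$n$. In that case $W_{n-1}$ lists every nonzero element of~$\Z_n$ once, and the pairs of nonzero elements with sum~$1$ are its adjacent pairs $(j+1,-j)$ with $j$ even. Deleting one such pair leaves terms that alternate in sign and decrease in absolute value. Each partial sum from $s_2$ onward lies strictly between the previous two, so the partial sums are distinct integers in $[0,n-1]$. Multiplying by $x+y$ completes the argument. This complements the closing remark of~\cite{HOS19}, which treats the case in which $x$ or~$y$ is a unit.

The arguments here do not reach the case $k\leq10$ of Conjecture~\ref{conj:alspach}. We know of no proof of that case that avoids a computer, and it would be interesting to have one.

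\end{document}
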